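\documentclass[12pt, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\y}{\mathbf{y}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Df}{\mathsf{D}}

\begin{document}
\title{\large\bf Exact channel requirements for unstable processes:\\
anytime reliability without feedback at all rates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Whether an unstable linear process can be tracked across a noisy channel is decided by the anytime reliability of that channel. Without feedback, this quantity has been known above the critical rate. Mean-square tracking over the Gaussian channel always operates below it.

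This paper determines the anytime reliability function without feedback at every rate, for the power-constrained Gaussian channel and for every nonnegative definite discrete memoryless channel. It equals the larger of the random coding and expurgated exponents. This gives the exact threshold for tracking an unstable process. The converse rests on a property that separates tree codes from block codes: for any squared Euclidean distance on any finite alphabet, no tree code, linear or not, beats the Gilbert--Varshamov bound. It follows that on some channels the error exponent with delay is strictly smaller than the error exponent with block length.
\end{abstract}

\begin{IEEEkeywords}
Anytime reliability, unstable processes, tree codes, expurgated exponent, Gilbert--Varshamov bound
\end{IEEEkeywords}

\section{Introduction}

A separation theorem is most useful when both of its sides can be computed. For memoryless sources, one compares a rate-distortion function with a capacity. For the unstable process
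\begin{equation}\label{eq:process}
\xi_{t+1}=\lambda\xi_t+\zeta_t,\qquad\lambda>1,
\end{equation}
Sahai and Mitter \cite{SM} showed that capacity is the wrong thing to compare. To keep the $\eta$-th moment of the estimation error bounded, the channel must carry $\ln\lambda$ nats per step with an error probability that decays in delay with exponent $\eta\ln\lambda$. This settles the source side. To tell whether a given channel is good enough, one still needs its best exponent with delay, the anytime reliability function $E_a(R)$.

\subsection{Reliability with delay}

Random tree codes achieve the random coding exponent \cite{Forney,SM}. The sphere-packing exponent is an upper bound, by an argument of Pinsker \cite{Pinsker} extended in \cite{Sahai,PS}. The two agree above the critical rate. At low rates, Sukhavasi and Hassibi \cite{SH} reached the expurgated exponent on binary-input symmetric channels, and Sahai \cite{Sahai} showed that the zero-rate expurgated exponent is an upper bound.

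The same gap for block codes has been open since Shannon's work on the Gaussian channel \cite{Shannon}. For the Gaussian and binary symmetric channels it has been closed on an interval just below the critical rate \cite{BM,Burnashev}. The rest is tied to the problem of the best minimum distance of a code. It would be natural to expect $E_a$ to be equally hard.

\subsection{Tree codes and block codes}

It turns out that $E_a$ can be found exactly. A block code needs good distance at one length, whereas a tree code \cite{Schulman} needs it from every node and at every length. We show that this rules out any gain over the Gilbert--Varshamov bound. This is so even on alphabets where algebraic-geometry block codes do beat that bound \cite{TVZ}.

Several ingredients of the proof come from elsewhere. Pigeonholing entropy over scales, and conditioning until no structure is left, are used as in Hochman \cite{Hochman} and Austin \cite{Austin}. Drawing two words independently given a noisy midpoint underlies the Elias bound \cite{Blahut} and the proximal sampler \cite{LST}. Weak side observations and repeated sampling are standard ways to regularize a posterior \cite{Montanari}. The passage from distance to error probability adapts the straight-line bound of \cite{SGB}.

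\subsection{Outline}

Section~\ref{sec:main} states the results and gives an example. Section~\ref{sec:suff} constructs the codes. Section~\ref{sec:nec} reduces the converse to a theorem about close paths in trees. That theorem is proved in two steps: Section~\ref{sec:extremal} finds an extremal part of the tree, and Section~\ref{sec:track} shows that inside it one path can follow another. Three technical lemmas are proved in the appendices.

\section{Main results}\label{sec:main}

\subsection{Channels, encoders and decoders}

Rates and exponents are in nats.

\begin{definition}
A discrete memoryless channel (DMC) $W$ is {\em nonnegative definite} if its Bhattacharyya distance $d(x,x')=-\ln\sum_y\sqrt{W(y|x)W(y|x')}$ is finite and equals $|\phi(x)-\phi(x')|^2$ for some vectors $\phi(x)$. The {\em Gaussian channel} adds unit-variance white Gaussian noise to inputs obeying $\limsup_n\frac1n\sum_{t\le n}EX_t^2\le S$. For it, $d(x,x')=(x-x')^2/8$.
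\end{definition}

The first class is Jelinek's \cite{Jelinek}, with $d$ finite. It contains the $q$-ary symmetric and erasure channels, and every binary-input DMC with zero zero-error capacity. Distances between words are sums over letters.

\begin{definition}
Fair message bits arrive at a steady rate of $R$ nats per channel use. The encoder is causal, has no feedback, and may share randomness with the decoder. The system has {\em anytime reliability} $\alpha$ if there is a $K$ such that, for all $t$ and $n$, the estimate made at time $t+n$ of the bits that arrived by time $t$ is wrong with probability at most $Ke^{-\alpha n}$. The reliability is {\em uniform} if this holds for every message. $E_a(R)$ is the supremum of the achievable $\alpha$.
\end{definition}

For a DMC, Gallager's optimized functions can be written as \cite{CK}
\[
E_0(\rho)=\max_p\min_V\,[D(V\|W|p)+\rho I(p,V)],\qquad
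E_x(\rho)=\max_p\min_{X,X'\sim p}[Ed(X,X')+\rho I(X;X')].
\]
For the Gaussian channel they are
\begin{align*}
E_0(\rho)&=\min_{g,v}\ \tfrac12\big[(g-1)^2S+v-1-\ln v\big]+\tfrac\rho2\ln(1+g^2S/v),\\
E_x(\rho)&=\min_{0\le c<1}\ \tfrac S4(1-c)-\tfrac\rho2\ln(1-c^2).
\end{align*}
The larger of the random coding and expurgated exponents is
\[
E(R)=\max\Big\{\max_{0\le\rho\le1}[E_0(\rho)-\rho R],\ \sup_{\rho\ge1}[E_x(\rho)-\rho R]\Big\}.
\]

\subsection{Main results}

\begin{theorem}\label{thm:main}
For the Gaussian channel and for every nonnegative definite DMC, $E_a(R)=E(R)$ at every rate $R>0$. Every $\alpha<E(R)$ is achievable uniformly.
\end{theorem}
{\em Proof:} See Sections \ref{sec:suff} and \ref{sec:nec}.
\vspace{0.1in}

For the Gaussian channel, $E(R)$ is Shannon's 1959 lower bound. It equals
\[
\tfrac S4\big(1-\sqrt{1-e^{-2R}}\big)\qquad\text{for }R\le R_x=\tfrac12\ln\tfrac{2+\sqrt{4+S^2}}4,
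\]
continues with slope $-1$ up to the critical rate, and then follows the sphere-packing curve.

The converse comes from the following fact about trees. Let $\mathcal X$ be a finite alphabet with $d(x,x')=|\phi(x)-\phi(x')|^2$, and put
\[
I_p(\delta)=\min\{I(X;X'):\ X,X'\sim p,\ Ed(X,X')\le\delta\}.
\]

\begin{theorem}\label{thm:paths}
Consider a sequence of rooted trees whose edges carry words in $\mathcal X^{k_0}$, with $k_0\to\infty$. Assume that the types of these words tend uniformly to $p$, that the degrees are $e^{O(k_0)}$, and that all leaves are at depth $J\to\infty$, a power of two. Suppose there are at least $e^{R_0Jk_0}$ leaves, where $R_0>I_p(\delta)$.

Then for each $r>0$, along a subsequence, there are two paths that leave a common node by different edges, run for $n$ letters with $n/k_0\to\infty$, and are at distance at most $(\delta+r)n$. Their joint type is symmetric up to $o(1)$.
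\end{theorem}
{\em Proof:} See Sections \ref{sec:extremal} and \ref{sec:track}.
\vspace{0.1in}

Say that (\ref{eq:process}) can be {\em tracked} if some causal encoder and fixed-delay decoder achieve $\sup_tE|\xi_t-\widehat\xi_t|^\eta<\infty$.

\begin{corollary}\label{cor:track}
Let the $\zeta_t$ be iid, and either bounded with a Riemann-integrable density, or Gaussian with $\eta=2$. Over any channel in Theorem~\ref{thm:main}, the process can be tracked if $\eta\ln\lambda<E(\ln\lambda)$, and cannot be tracked if $\eta\ln\lambda>E(\ln\lambda)$.
\end{corollary}

\begin{corollary}\label{cor:gv}
(a) Suppose an infinite $q$-ary tree code of rate $R$ keeps any two paths at Hamming distance at least $\delta n-o(n)$ over the $n$ letters after they split, with $\delta\le1-1/q$. Then
\[
R\le\ln q+\delta\ln\delta+(1-\delta)\ln(1-\delta)-\delta\ln(q-1).
\]
(b) Let $q\ge49$ be an even power of a prime. On a $q$-ary symmetric channel with small enough crossover probability, $E_a(R)$ is strictly smaller than the block-coding reliability function on an interval of rates.
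\end{corollary}
{\em Proofs:} See Section~\ref{sec:cors}.

\subsection{An example}

For mean-square tracking over the Gaussian channel, the threshold is
\[
S=\frac{8\ln\lambda}{1-\sqrt{1-\lambda^{-2}}}
\]
whenever this $S$ satisfies $\ln\lambda\le R_x$. Take $\lambda=2$, as in the example of \cite{SM}. Capacity alone would suggest that $S>3$ is enough. Random tree codes guarantee tracking for $S$ above about $93$. The true threshold is $S\approx41.4$.

\section{Anytime codes: sufficiency}\label{sec:suff}

Random tree codes achieve $E_0(\rho)-\rho R$ for $\rho\le1$, uniformly in the message \cite[Theorem 5.1]{SM}. For the Gaussian channel, the same argument applies to blocks of $m$ inputs drawn from Gallager's shell ensemble, whose Gallager function is at least $mE_0(\rho)-O(\ln m)$ \cite[Sections 7.3--7.4]{Gallager}.

Now fix $\rho\ge1$ and $\alpha<E_x(\rho)-\rho R$. Discarding bad paths would destroy the regular branching of the tree, so we choose the labels by minimization instead.

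Let $X'$ be uniform on a set $\mathcal Q$ of words of length $m$. For a DMC, $\mathcal Q$ is a type class near the optimal $p$. For the Gaussian channel it is the sphere of radius $\sqrt{mS}$. By the method of types, or by Laplace's method,
\[
Ee^{-d(x,X')/\rho}\le e^{-m(E_x(\rho)/\rho-o(1))}\qquad\text{for every }x\in\mathcal Q .
\]
Use a tree with $M=e^{m(R+o(1))}$ children per node and edge labels in $\mathcal Q$. For nodes $u,v$ at the same depth whose paths split $n$ edges earlier, let
\[
\chi(u,v)=e^{(\alpha mn-d(u,v))/\rho}.
\]
We choose the labels level by level so that $\sum_{v\ne u}\chi(u,v)\le1$ for every $u$.

Suppose this holds at one level. Label the next level so as to minimize $\sum_{u\ne v}\chi(u,v)$. Since $\chi$ is symmetric, the sum belonging to a node $u$ is then no larger than its mean when the last label of $u$ alone is redrawn uniformly. Counting siblings and non-siblings, this mean is at most
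\[
2M\,e^{\alpha m/\rho}\,e^{-m(E_x(\rho)/\rho-o(1))},
\]
which is below $1$ for large $m$.

Because $\rho\ge1$, the sum of $e^{-d(u,v)}$ over the $v$ that split from $u$ at least $n$ edges earlier is at most $e^{-\alpha mn}$. The Bhattacharyya union bound now shows that maximum-likelihood decoding has uniform anytime reliability $\alpha$. \hfill$\Box$

\section{From close paths to errors: necessity}\label{sec:nec}

This section assumes Theorem~\ref{thm:paths}. Fix a code of rate $R$ and anytime reliability $\alpha$.

\subsection{Discrete channels}\label{sec:dmc}

First we find a composition. Take a weak limit point of the time-averaged laws of the shifted input process. It is stationary, so its long blocks have a limiting type almost surely. Let $p$ be in the support of this limit. Then for any integers $c,J$ there is $c_J>0$ such that, for all large $k$, some window of $cJ$ consecutive $k$-blocks has the following property. With probability at least $c_J$, every block in the window has type within $1/J$ of $p$. Call this event $\mathcal T$.

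\begin{lemma}\label{lem:line}
Let $\theta=b/c<1$ be rational and let $V$ be any channel with $V(\cdot|x)\ll W(\cdot|x)$. If $R>\theta I(p,V)+(1-\theta)I_p(\delta)$, then $\alpha\le\theta D(V\|W|p)+(1-\theta)\delta$.
\end{lemma}
{\em Proof:} Write $D=D(V\|W|p)$. Group the window into $J$ frames of $c$ blocks. In the first $b$ blocks of each frame, generate the outputs with $V$.

For frames $i\le i'$, consider the event that the decoder, at the end of frame $i'$, errs on a bit that arrived by the end of frame $i$. Let $e_{ii'}$ be its probability given the common randomness, the message, and the $V$-outputs in frames $i,\dots,i'$, when all other outputs come from $W$. If $L_{ii'}$ is the log-likelihood ratio of $V$ to $W$ on those outputs, then
\[
E[e_{ii'}e^{-L_{ii'}}]\le Ke^{-\alpha(i'-i)ck}.
\]
By the Markov and Chebyshev inequalities, given $\mathcal T$ and with probability tending to one as $k\to\infty$,
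\begin{equation}\label{eq:good}
e_{ii'}\le\exp\{-(\alpha-\theta D)(i'-i)ck+O(k)\}\quad\text{for all }i\le i'.
\end{equation}
The constant in $O(k)$ does not depend on $J$.

Condition on $\mathcal T$ and (\ref{eq:good}). Given the common randomness, the earlier bits and the $V$-outputs, the bits arriving in the window have entropy at least $Jck[R-\theta I(p,V)-o(1)]$, as $k\to\infty$ and then $J\to\infty$. Fix values of the conditioning variables for which the logarithm of the number of remaining messages is at least this large. These messages form a tree with one edge per frame. Label each edge by the inputs in its $c-b$ other blocks.

Theorem~\ref{thm:paths} gives two paths that split in frame $i$ and end in frame $i'$, with $i'-i\to\infty$. Their labels $x,x'$ have length $n\sim(1-\theta)(i'-i)ck$ and distance at most $(\delta+r)n$. The decoder must tell them apart. The two error probabilities of any test between two words sum to at least $e^{-o(n)}$ times the Chernoff bound \cite[Part I, Theorem 5]{SGB}. Since the joint type is nearly symmetric, the Chernoff exponent is $d(x,x')+o(n)$. Compare with (\ref{eq:good}) and let $r\to0$. \hfill$\Box$
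\vspace{0.1in}

So $(R,\alpha)$ lies outside the open convex set of points that strictly dominate a mixture of some $(I(p,V),D(V\|W|p))$ with some $(I_p(\delta),\delta)$. This set contains points of arbitrarily small rate, so a separating line is not vertical. Hence for some $\rho\ge0$,
\[
\alpha+\rho R\le\min\{E_0(\rho),E_x(\rho)\}.
\]
This gives $\alpha\le E(R)$.

\subsection{The Gaussian channel}\label{sec:gauss}

Fix $\epsilon>0$ and put $S'=S+\epsilon$. Round each input toward zero to a multiple of $\epsilon$. If the result exceeds $M$ in magnitude, call it a spike and give it the label $0$. Otherwise it is its own label.

The stationary limit has power at most $S$. So $p$ can be chosen to make $\mathcal T$ also guarantee energy below $S'k$ in each block. For large $M$, such a block has at most $e^{\epsilon k}$ possible spike sequences. Fix the spikes together with the other conditioning variables, at a cost of $\epsilon$ in rate. Two remaining input words then differ in norm by at most $2\epsilon\sqrt n$ more than their labels do.

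Let $V$ multiply the input by $g$ and add Gaussian noise of variance $v$. The proof of Lemma~\ref{lem:line} now applies, with errors $O(\epsilon)$ and with
\[
I=\tfrac12\ln(1+g^2S'/v),\qquad D=\tfrac12[(g-1)^2S'+v-1-\ln v].
\]

It remains to show that $\min_{X,X'\sim p}[Ed+\rho I]$ is at most the Gaussian $E_x(\rho)$ for power $S'$. We use Jelinek's argument. The minimizer has the form $p(x)p(x')f(x)f(x')e^{-d(x,x')/\rho}$, and the minimum is $2\rho E\ln f$. Choose $c$ with $c/(1-c^2)=S'/4\rho$, which is the minimizing $c$ in $E_x(\rho)$, and put $b=c/(2S'(1+c))$. Mehler's formula says
\[
e^{-d(x,x')/\rho}=\sqrt{1-c^2}\;e^{-b(x^2+x'^2)}\sum_{j\ge0}c^jh_j(x)h_j(x'),
\]
where the $h_j$ are the Hermite polynomials orthonormal for variance $S'$. Keep only the term $j=0$ and use Jensen's inequality:
\[
1\ge\sqrt{1-c^2}\,\big(Ef(X)e^{-bX^2}\big)^2\ge\sqrt{1-c^2}\,e^{2E\ln f-2bS'}.
\]
Since $2\rho bS'=S'(1-c)/4$, this is the required bound. Letting $\epsilon\to0$ completes the proof of Theorem~\ref{thm:main}. \hfill$\Box$

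\subsection{The corollaries}\label{sec:cors}

Uniform anytime reliability above $\eta\ln\lambda$ at a rate above $\ln\lambda$ suffices for tracking \cite[Theorem 2.2 and Corollary 2.2]{SM}. Conversely, tracking yields anytime codes for all $R<\ln\lambda$ and $\alpha<\eta\ln\lambda$ \cite[Lemma 6.2]{SM}. That reduction simulates the source exactly, so it preserves the power constraint. Corollary~\ref{cor:track} follows from the continuity of $E$.

For Hamming distance, the matrix $e^{-\beta d}$ stays nonnegative definite when its mean entry is subtracted from every entry. The argument of Section~\ref{sec:gauss} then shows that the uniform $p$ maximizes $\min[\beta Ed+I]$ for each $\beta$, and so maximizes $I_p(\delta)$. Theorem~\ref{thm:paths}, applied to the paths in $\mathcal T$, gives Corollary~\ref{cor:gv}(a).

For (b), let $d_0$ be the Bhattacharyya distance between distinct letters. For large $d_0$ we have $E(R)=d_0\delta_{GV}(R)$, where $\delta_{GV}$ is the Gilbert--Varshamov distance. On an interval of rates there are block codes of relative distance $\delta'>\delta_{GV}(R)$ \cite{TVZ}. Their exponent is at least $d_0\delta'-R$, which exceeds $E(R)$ for large $d_0$, as was observed in \cite{KTV}. \hfill$\Box$

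\section{Close paths: finding an extremal subtree}\label{sec:extremal}

\subsection{Proof strategy}

We want a second path to follow a random first path at distance about $\delta$ per letter. If the labels of the first path always looked fresh to the follower, this would be lossy source coding. The difficulty is that the follower learns about the first path as it goes, and the tree may be built to exploit that. The proof has four parts.
\begin{itemize}
\item Pass to a random path that maximizes a potential, roughly its rate minus the information needed to follow it.
\item Use maximality to show that a good follower misses a fixed fraction of any information about the path.
\item Deduce that the labels stay unpredictable even if a further small fraction of them is revealed. That fraction can then be followed too.
\item Repeat until nearly all of the path is followed.
\end{itemize}

\paragraph*{Conventions} Every object depends on the index of the tree in the sequence, and we take subsequences freely. We write $a\ll b$ for $b/a\to\infty$. All lengths are $k_0$ times a power of two, and all intervals are dyadic. On an interval of length $n$, the signs $\simeq$ and $\lesssim$ allow an error $o(n)$. The letter $C$ denotes constants.

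A random path on an interval is denoted $A$. It includes its first node $a$, and its labels are $X$. Subscripts denote restriction to subintervals. A node determines its ancestors. An interval may be chosen at random, independently of the path, in which case its position is always conditioned on. A statement summed over subintervals is thus a statement about a uniformly chosen one.

We often use the {\em plateau principle}. If $F(\ell)$ is bounded and monotone for $a\le\ell\le b$ and $a\ll b$, then $F(\ell)-F(\ell')\to0$ for some $a\ll\ell\ll\ell'\ll b$. To see this, split the $\log_2(b/a)$ scales into $\sqrt{\log_2(b/a)}$ groups.

\subsection{The midpoint channel}

Fix $r>0$. It suffices to reach distance $\delta+3r$. Appending a small multiple of the $x$-th basis vector to $\phi(x)$ raises $d$ arbitrarily little. So assume that the $\phi(x)$ are linearly independent and that $\delta>0$. The coupling attaining $I_p(\delta)$ has the form
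\[
\pi(x,x')=p(x)p(x')f(x)f(x')e^{-\beta d(x,x')},\qquad\beta\ge0 .
\]
Lower $\delta$ to $E_\pi d$ if necessary.

Let $y=\frac s2(\phi(x)+\phi(x'))+\mathbf b_s$, where $\mathbf b$ is a standard Brownian motion. Relative to the law of $\mathbf b_s$, it has density
\begin{equation}\label{eq:g}
g_s(y|x,x')=\exp\Big\{\tfrac12\langle\phi(x)+\phi(x'),y\rangle-\tfrac s4\big(|\phi(x)|^2+|\phi(x')|^2\big)+\tfrac s8d(x,x')\Big\}.
\end{equation}
Define the channel $v_s(y|x)=\sum_{x'}\pi(x'|x)g_s(y|x,x')$, with $\pi(\cdot|x)$ arbitrary if $p(x)=0$. Lowering $s$ is a degradation, by a Brownian bridge. For $(X,X')\sim\pi$, put
\[
\Gamma(s)=I(X;y|X')=E\ln\frac{g_s(y|X,X')}{v_s(y|X')},\qquad\text{so that}\qquad I(X;y)-\Gamma(s)\le I_p(\delta).
\]
At $s_0=8\beta$, (\ref{eq:g}) shows that $X$ and $X'$ are iid given $y$. The minimum mean-squared error of $\phi(X)$ given $y$ is then $\delta/2$.

We add a weak side observation $\bar y_t=\sqrt{\varepsilon_t+u}\,\phi(x_t)+N_t$ of each letter, with $N_t$ standard Gaussian. The {\em pattern} $(\varepsilon_t)$ takes at most two positive values, and $u$ ranges over a neighborhood of $0$. Let $w_{s,u}$ be the memoryless channel with output $\y=(y,\bar y)$, and write $w_s=w_{s,0}$. For a law $Q$ on words of length $n$, let
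\[
\iota_Q(x;s,u)=D\big(w_{s,u}(\cdot|x)\,\big\|\,Qw_{s,u}\big).
\]
Three standard facts will be used.
\begin{itemize}
\item[(F1)] $\iota_Q$ is nondecreasing and $Cn$-Lipschitz in $s$ and $u$. This follows from Girsanov's formula, since all drifts are bounded.
\item[(F2)] $I(X;\y)$ is concave in $u$. Its derivative is half the minimum mean-squared error of $(\phi(X_t))_t$ given $\y$ \cite{GSV}.
\item[(F3)] Every $\ln Qw_{s,u}$ is $C$-Lipschitz for the norm $\|\y\|_1=\sum_t|\y_t|$. Any such function $F$ is sub-Gaussian under the product law $w_{s,u}(\cdot|x)$, by the martingale method. Hence, for any law $\mu$,
\[
|E_\mu F-E_{w_{s,u}(\cdot|x)}F|\le C\sqrt{n\,D(\mu\|w_{s,u}(\cdot|x))}.
\]
\end{itemize}

\subsection{Regular paths}

\begin{definition}
A {\em regular path} is a random path in the tree, on an interval made of a growing number of blocks of length $k$. It comes with reference laws $P_j$ supported on words of type $p+o(1)$, constants $R$ and $h$, and a function $\cI(s,u)$. Uniformly in the block $j$ and over the support of the path,
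\[
H(A_j|a_j)\simeq kR,\quad D(\law(X_j)\|P_j)\simeq0,\quad-\ln P_j(X_j)\simeq kh,\quad\iota_{P_j}(X_j;s,u)\simeq k\cI(s,u).
\]
\end{definition}

Here $\law$ denotes a law. On a union of blocks, $P$ is the product of the $P_j$. The {\em deficiency} of the labels on an interval of length $m$ is
\[
\Df(X|U)=E\,D(\law(X|U)\|P)\simeq mh-H(X|U).
\]
By (F2), $\cI$ is concave in $u$. Let $d^+(s)\le d^-(s)$ be four times its right and left derivatives at $u=0$. Estimating each letter from its own $y_t$ gives $d^-(s_0)\le\delta$.

Given $\bar s\le s_0$ and a Lipschitz function $\Gamma_*$, define on an interval of length $m$
\[
\Psi(X|U)=E\max_{s'\le\bar s}\big[\iota_{\law(X|U)}(X;s',0)-m\Gamma_*(s')\big].
\]
Let $\sigma$ be the maximizer over a grid of $k_0$ points, and let $\y_\sigma$ be the output of $w_\sigma$. Since $H(\sigma)\le\ln k_0$, for any law $Q$ depending on $U$,
\begin{equation}\label{eq:argmax}
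\Psi(X|U)\lesssim I(X;\y_\sigma|U,\sigma)-mE\Gamma_*(\sigma)\le E\max_{s'\le\bar s}\big[\iota_Q(X;s',0)-m\Gamma_*(s')\big].
\end{equation}

\begin{lemma}\label{lem:select}
Take any random path on an interval of length $n$, any side information $U$, blocks $i$ of length $m\ll n$, and constants $\tau\in(0,1)$, $c\ge0$. Then there is a regular path, supported on pieces of the given path and with block length $k\gg m$, such that
\begin{multline*}
(1-\tau)R-ch-\max_{s'\le\bar s}[\cI(s',0)-\Gamma_*(s')]\\
\ge\limsup\frac1n\Big[(1-\tau)H(A|a,U)-c\sum_iH(X_i|U)-\sum_i\Psi(X_i|U)\Big].
\end{multline*}
It can be made regular for two patterns at once.
\end{lemma}
{\em Proof:} See Appendix~\ref{app:select}.

\subsection{Resampling through the midpoint}

Fix a regular path and a value $s$, and write $w=w_s$. Observe $x$ through $w$, and then draw a new word from the posterior under $P$. The resulting kernel is
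\[
T(z|x)=P(z)\kappa(x,z),\qquad\kappa(x,z)=\int\frac{w(\y|x)\,w(\y|z)}{Pw(\y)} .
\]
The function $\kappa$ is symmetric and is a product over blocks. By (F3), $|\ln\kappa|\le Ck$ on each block. Write $\Df_T(Z|\cdot)$ for the mean divergence of the conditional law of $Z$ from $T(\cdot|X)$. The conditioning here always includes $X$.

\begin{lemma}\label{lem:dist}
If $\Df_T(Z_j|X_j)=o(k)$, then with probability tending to one,
\[
d^+(s)-o(1)\le d(X_j,Z_j)/k\le d^-(s)+o(1),
\]
and the joint type of $(X_j,Z_j)$ is symmetric up to $o(1)$.
\end{lemma}
{\em Proof:} See Appendix~\ref{app:dist}.
\vspace{0.1in}

The next lemma is what makes the final bound sharp. If side information lowers the information carried by a resampled word, then it lowers the information carried by all the weaker midpoint channels, once these are measured against $\Gamma$.

\begin{lemma}\label{lem:chain}
On an interval of length $m\ge k$, suppose $\Df_T(Z|X,U)\simeq0$. Let $\sigma\in[0,s]$ be a function of $U$ taking at most $k$ values. Then
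\begin{multline*}
I(X;\y_\sigma|U)-mE\Gamma(\sigma)\lesssim I(X;Z|U)-E\ln\kappa(X,Z)\\
+m[\cI(s,0)-\Gamma(s)]-\tfrac m8(d^+(s)-\delta)\,E(s-\sigma).
\end{multline*}
\end{lemma}
{\em Proof:} Draw $\tilde\y$ from the density $q=w(\cdot|X)w(\cdot|Z)/(\kappa\,Pw)$. Degrade it to $\tilde\y_\sigma$, with density $q_\sigma$. Given $(X,U)$, its law is within divergence $o(m)$ of $w_\sigma(\cdot|X)$. Given $(Z_j,\sigma)$, the law of its $j$-th block is on average within $o(k)$ of $w_\sigma(\cdot|Z_j)$, because the reference joint law is symmetric and $H(\sigma)=o(k)$.

Apply (F3) to $\ln[w_\sigma(\cdot|X)/\law(X|U)w_\sigma]$, and then use the variational bounds on mutual information:
\[
I(X;\y_\sigma|U)\lesssim I(X;\tilde\y_\sigma|U)\le I(X;Z|U)+E\ln\frac{q_\sigma}{w_\sigma(\cdot|Z)} .
\]
Let $\hat g_{s'}$ be $w_{s'}(\cdot|Z)$ with its factor $v_{s'}(\cdot|Z)$ replaced by $g_{s'}(\cdot|X,Z)$. The degradation maps $\hat g_s$ to $\hat g_\sigma$, so $E\ln(q_\sigma/\hat g_\sigma)\le E\ln(q/\hat g_s)$ by data processing. The last term above is therefore at most
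\[
E\ln\frac{w(\cdot|X)}{Pw}-E\ln\kappa+E\ln\frac{g_\sigma}{v_\sigma(\cdot|Z)}-E\ln\frac{g_s}{v_s(\cdot|Z)} .
\]
The first term here is $\simeq m\cI(s,0)$ by (F3).

By (\ref{eq:g}), $\ln(g_\sigma/v_\sigma)$ is the sum of a Lipschitz function of $(X,y)$, a Lipschitz function of $(Z,y)$, and $\sigma d(X,Z)/8$. Both $X$ and $Z$ have type $p+o(1)$, so (F3) gives
\[
E\ln\frac{g_\sigma}{v_\sigma(\cdot|Z)}\simeq E\Big[m\Gamma(\sigma)+\frac\sigma8\big(d(X,Z)-m\delta\big)\Big].
\]
The same holds with $s$ in place of $\sigma$. Lemma~\ref{lem:dist} finishes the proof. \hfill$\Box$
\vspace{0.1in}

In particular, take $U$ trivial and $Z\sim T(\cdot|X)$, so that $I(X;Z)\le E\ln\kappa$. For $s'\le s$ this gives
\begin{equation}\label{eq:slope}
\cI(s',0)-\Gamma(s')\le\cI(s,0)-\Gamma(s)-\tfrac18(d^+(s)-\delta)(s-s').
\end{equation}

\subsection{The extremal path}

\begin{proposition}\label{prop:extremal}
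There are $\tau\in(0,1)$, $s\in[0,s_0]$, a pattern, and a regular path with $R>0$ that have the following properties. Take $\bar s=s$, $\Gamma_*(s')=\Gamma(s')+rs'/16$ and $\psi=\cI(s,0)-\Gamma_*(s)$.
\begin{itemize}
\item[(a)] $d^-(s)\le\delta+2r$. Also $d^+(s)\ge\delta+3r/4$ unless $s=0$.
\item[(b)] On any interval of length $n$, for any $U$ and blocks of length $m$ with $k\le m\ll n$,
\[
\sum_i[m\psi-\Psi(X_i|U)]+\tau\sum_i\Df(X_i|U)\lesssim(1-\tau)I(A;U|a).
\]
\item[(c)] On any union of blocks, $D(Qw\|Pw)\le(1-\tau)D(Q\|P)$ for every law $Q$.
\end{itemize}
\end{proposition}

By (a), (\ref{eq:slope}) and (\ref{eq:argmax}) with $Q=P$, we have $\Psi(X_i|U)\lesssim m\psi$. So (a) and (b) imply
\begin{equation}\label{eq:gap}
\tau\sum_i\Df(X_i|U)\lesssim I(A;U|a).
\end{equation}

{\em Proof:} {\em Step 1: a first maximization.} Use a constant pattern $\varepsilon$ and the potential
\[
\Sigma_1=(1-\tau)R-2\tau h-\max_{s'\le s_0}[\cI(s',0)-\Gamma(s')].
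\]
Apply Lemma~\ref{lem:select} to a uniformly chosen leaf, and use (\ref{eq:argmax}) with $Q$ iid $p$. This gives a regular path with
\[
\Sigma_1\ge(1-\tau)R_0-2\tau\ln|\mathcal X|-I_p(\delta)-C\varepsilon .
\]
Fix $\tau$ and $\varepsilon$ so that this is positive. By diagonalization and (F1), the supremum of $\Sigma_1$ over all regular paths is attained. Give the maximizer's data the subscript $1$. Then $R_1>0$.

Let $s$ be the largest $s'$ with $d_1^-(s')\ge\delta+r$. The function $d_1^-$ is upper semicontinuous, $d_1^+$ is lower semicontinuous, and $d_1^-(s_0)\le\delta$. Hence
\[
\theta d_1^+(s)+(1-\theta)d_1^-(s)=\delta+r
\]
for some $\theta\in[0,1]$. If there is no such $s'$, put $s=\theta=0$.

{\em Step 2: removing a possible corner.} The two derivatives may be far apart, so we move the pattern off the corner. For small $\gamma>0$, use $\varepsilon+\gamma^2$ on an evenly spread fraction $\theta$ of the blocks, and $\varepsilon-\gamma$ on the rest. On long intervals the old references then have the curve
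\[
\cJ_1(s',u)=\theta\cI_1(s',u+\gamma^2)+(1-\theta)\cI_1(s',u-\gamma).
\]
Apply (\ref{eq:slope}) to each of the two constant patterns. For small $\gamma$, it shows that the maximum of $\cJ_1(s',0)-\Gamma_*(s')$ over $[0,s]$ is at $s$. Call this value $\psi_1$.

Consider the regular paths supported on pieces of the first maximizer, with block length $\gg k_1$, and with curves $\cI$ and $\cJ$ for the constant and the new pattern. Among them, maximize
\[
\Sigma_2=(1-\tau)R-\tau h-\psi_2,\qquad\psi_2=\max_{s'\le s}[\cJ(s',0)-\Gamma_*(s')].
\]
By Lemma~\ref{lem:select}, the maximum is at least $(1-\tau)R_1-\tau h_1-\psi_1$.

We claim that the new maximizer is close to the old one. The differences $\cI_1-\cI$ and $\cJ_1-\cJ$ are limits of normalized divergences between the output of the new block law and the output of the old reference. So they lie in $[0,h_1-h]$, and they increase with the quality of the channel. For $s'\le s$ it follows that
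\begin{align*}
(\cI-\cJ)(s',0)&\le(\cI_1-\cJ_1)(s',0)+O(\gamma^2)\\
&\le(\cI_1-\cJ_1)(s,0)+\tfrac r{16}(s-s')+o(\gamma).
\end{align*}
The second inequality is trivial unless $s-s'=O(\gamma)$. In that case it follows from the upper semicontinuity of left difference quotients of the concave functions $\cI_1(s',\cdot)$. For $s'>s$ we have $(\cI-\cI_1)(s',0)\le(\cI-\cI_1)(s,0)$. Together these give
\[
\max_{s'\le s_0}[\cI(s',0)-\Gamma(s')]\le\max_{s'\le s_0}[\cI_1(s',0)-\Gamma(s')]+\psi_2-\psi_1+o(\gamma).
\]
So the new maximizer exceeds the old one in $\Sigma_1$ by at least $\tau(h_1-h)-o(\gamma)$. This forces $h_1-h=o(\gamma)$. The lower bound on $\Sigma_2$ then gives $R\ge R_1-o(\gamma)$.

By concavity, both derivatives of $\cJ(s,\cdot)$ at $0$ lie between
\[
\frac{\cJ_1(s,\gamma)-\cJ_1(s,0)-(h_1-h)}{\gamma}\qquad\text{and}\qquad\frac{\cJ_1(s,0)-\cJ_1(s,-\gamma^2)}{\gamma^2}.
\]
As $\gamma\to0$, both tend to $\frac14[\theta d_1^+(s)+(1-\theta)d_1^-(s)]$. Fix $\gamma$ small. With the new pattern, and $\cJ$ renamed $\cI$, we have $R>0$ and (a). By (\ref{eq:slope}), $\psi_2=\psi$. Part (b) is then Lemma~\ref{lem:select} combined with the maximality of $\Sigma_2$.

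{\em Step 3: contraction.} Write $\law(X_j)$ as a finite mixture of laws $Q_{j,V_j}$, chosen to minimize
\[
(1-\tau)I(V_j;X_j)-I(V_j;\y_j).
\]
A minimizer exists by compactness, and the minimum is at most $0$. Each component satisfies the inequality in (c) in the role of $P$. Otherwise, splitting off a small multiple of a violating $Q$ would lower the minimum.

Let $U$ reveal $V_j$ for the $j$ in one residue class modulo a large fixed power of two $L$. Apply (b) with $m=Lk$. In (\ref{eq:argmax}), use $Q_{j,V_j}$ on the revealed blocks and $P_j$ on the others. By (a) and (\ref{eq:slope}), the other blocks lose at least $kr(s-s')/32$ each at $s'<s$. By (F1) the revealed block gains at most $Ck(s-s')$. So the maximum is at $s$, up to $o(m)$, and (b) gives
\[
\sum_j\big[I(V_j;\y_j)+\tau I(V_j;X_j)\big]\lesssim(1-\tau)\sum_jI(V_j;X_j).
\]
Since $I(V_j;\y_j)\ge(1-\tau)I(V_j;X_j)$, we get $\sum_jI(V_j;X_j)\simeq0$ in each residue class.

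Now reveal all of $V=(V_j)$. Then $I(A;V|a)\simeq0$, and (\ref{eq:gap}) gives $\sum_j\Df(X_j|V)\simeq0$. So, given $V$, the requirements for regularity hold in the mean with references $Q_{j,V_j}$ and unchanged limits. Fix $V$ and shorten the interval as at the end of Appendix~\ref{app:select}. The result is again a maximizer, and it satisfies (c) on each block. This inequality tensorizes over product laws and product channels \cite{AGKN}, which gives (c). \hfill$\Box$

\section{Close paths: making one path follow another}\label{sec:track}

From here on, the regular path is that of Proposition~\ref{prop:extremal}.

\subsection{What an observer must miss}

Let observations $O_1,O_2,\dots$ be attached to consecutive intervals of length $m_0\ll n$, and let $U$ be side information. Cut the whole interval into segments $\Lambda$ of length $n'$, and these into blocks $i$ of length $m\ge m_0$. Let $\cO_\Lambda$ consist of $U$ and the observations before $\Lambda$. The subscript ${<}i$ refers to the earlier blocks of the same segment.

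The next lemma turns an observer's ability to predict the labels into side information that is almost a function of the path, and also almost a function of the observations.

\begin{lemma}\label{lem:extract}
Suppose that, uniformly in $m$ and $n'$,
\begin{equation}\label{eq:causal}
\sum_\Lambda\sum_{i\subset\Lambda}I(X_i;O_{<i}|X_{<i},\cO_\Lambda)\simeq0 .
\end{equation}
Then there are $m_0\ll m\ll n'\ll n$ and random variables $F_\Lambda$ such that, summed over $\Lambda$,
\[
I(F_\Lambda;A|\cO_\Lambda,O_\Lambda)\simeq0,\quad I(F_\Lambda;O_\Lambda|\cO_\Lambda,A)\simeq0,\quad\sum_{i\subset\Lambda}\Df(X_i|\cO_\Lambda,F_\Lambda)\gtrsim\Df(X_\Lambda|\cO_\Lambda).
\]
If the sum in (\ref{eq:causal}) is zero, then $F_\Lambda$ is generated from $(\cO_\Lambda,X_\Lambda)$ alone.
\end{lemma}
{\em Proof:} See Appendix~\ref{app:extract}.

\begin{proposition}\label{prop:hide}
On an interval of length $n$, let $U$ be arbitrary and suppose $\Df_T(Z|A,U)\simeq0$. For blocks of length $m$ with $k\le m\ll n$,
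\[
I(A;Z|a,U)\gtrsim E\ln\kappa(X,Z)-(1-\tau)I(A;U|a)+\tau\sum_i\Df(X_i|a,U,Z_1^{i-1}).
\]
\end{proposition}
{\em Proof:} The claim is that $\limsup\Phi\le(1-\tau)R$, where
\[
\Phi=\frac1n\Big[H(A|a,U,Z)-\tau H(A|a,U)+E\ln\kappa+\tau\sum_i\Df(X_i|a,U,Z_1^{i-1})\Big].
\]
By diagonalization, choose the interval, $m$, $U$ and $Z$ to make the limit of $\Phi$ as large as possible.

Apply Lemma~\ref{lem:extract} with $O=Z$ and side information $(a,U)$. The sum in (\ref{eq:causal}) equals
\[
\sum_\Lambda\Big[\sum_iH(Z_i|X_{\le i},Z_{<i},\cO_\Lambda)-H(Z_\Lambda|X_\Lambda,\cO_\Lambda)\Big]\le\Df_T(Z|A,U),
\]
so the hypothesis holds. Pass to a uniformly chosen segment, with the new block length and with side information $U'=(\cO_\Lambda,F_\Lambda)$. The second conclusion of the lemma preserves $\Df_T\simeq0$.

Compare the terms of $\Phi$, up to $o(1)$. The first does not decrease, by the first conclusion of the lemma. The second does not decrease, and the third is unchanged. For the fourth, the lemma and (\ref{eq:causal}) give
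\[
\sum_\Lambda\sum_{i\subset\Lambda}\Df(X_i|U')\gtrsim\sum_\Lambda\Df(X_\Lambda|\cO_\Lambda)\gtrsim\sum_{\text{old blocks}}\Df(X_i|a,U,Z_1^{i-1}).
\]
So the old value is reached even without conditioning on the first node and the past of $Z$. By maximality, that conditioning adds only $o(1)$.

Rename the new configuration as the old. It is a maximizer, and $\sum_iI(X_i;a,Z_1^{i-1}|U)\simeq0$. Hence
\[
I(A;Z|a,U)\ge\sum_iI(X_i;Z_i|a,U,Z_1^{i-1})\gtrsim\sum_iI(X_i;Z_i|U).
\]
Apply Lemma~\ref{lem:chain} with the side information $(U,\sigma)$ of (\ref{eq:argmax}). Since $\sigma$ is a function of $(X_i,U)$, Proposition~\ref{prop:extremal}(a) gives
\[
\sum_i\Psi(X_i|U)\lesssim\sum_iI(X_i;Z_i|U)-E\ln\kappa+n\psi .
\]
Substituting into Proposition~\ref{prop:extremal}(b) proves the claim for the maximizer, and so in general. \hfill$\Box$

\subsection{Coupling laws of small deficiency}

\begin{lemma}\label{lem:couple}
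On an interval of length $n$, any two laws $Q,Q'$ have a coupling with
\[
I(X;X')\le E\ln\kappa(X,X')+C\sqrt{n\,[D(Q\|P)+D(Q'\|P)]}.
\]
\end{lemma}
{\em Proof:} Let $Q_l=QT^l$. By Proposition~\ref{prop:extremal}(c), $D(Q_l\|P)\le(1-\tau)^lD(Q\|P)$. Draw $\y\sim Q_lw$ and then $Z$ from the $P$-posterior. The law of $\y$ given $Z$ is within mean divergence $D(Q_l\|P)$ of $w(\cdot|Z)$. So by (F3), the means of a $1$-Lipschitz function under $Q_lw$ and $Q_{l+1}w$ differ by at most $C\sqrt{nD(Q_l\|P)}$.

Sum over $l$, and do the same for $Q'$. By Kantorovich duality, $\y\sim Qw$ and $\y'\sim Q'w$ can be coupled so that $E\|\y-\y'\|_1$ is at most the stated error. Draw $X$ from the $Q$-posterior given $\y$, and $X'$ from the $Q'$-posterior given $\y'$. The Gibbs variational principle, applied to the integral defining $\kappa$, gives
\[
E\ln\kappa\ge E\ln\frac{w(\y|X')}{Pw(\y)}-I(\y;X'|X).
\]
Along the Markov chain $X-\y-\y'-X'$,
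\[
I(\y;X'|X)=I(\y;X')-I(X;X')\le E\ln\frac{w(\y'|X')}{Pw(\y')}-I(X;X').
\]
The two log-ratios differ by at most $C\|\y-\y'\|_1$. \hfill$\Box$

\subsection{Increasing the fraction that is followed}

A {\em source} is the regular path on an interval of length $n\gg k$, together with a variable $G$ that is independent of the path given its first node. A law depending on $G$ is {\em flat} if its mean divergence from $P$ is $o(n)$. The source is flat if $\law(X|G)$ is.

A {\em target} is a law $\nu_G$ on words. We use two classes of them, the flat targets and the {\em tree targets}. A tree target is the law of the labels of a second copy $B$ of the regular path, given its first node $b$, where $b$ is a function of $G$.

For laws $\mu,\nu$ on an interval, a {\em follower} is a kernel from $X$ to $(X',Z)$ such that $X'\sim\nu$ when $X\sim\mu$. One should think of $Z$ as a resampled word that agrees with $X'$ where the path is really being followed. The {\em $f$-error} of a follower is the sum of three terms:
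\begin{gather*}
\frac1n\big[I(X;X',Z)-E\ln\kappa(X,Z)\big]^+,\qquad\Big[\frac kn\sum_j\Pr(X'_j\ne Z_j)-(1-f)\Big]^+,\\
\sum_{q\ge0}\frac{2^{-q}}n\sum_{|\omega|=\min(2^qk,\,n)}\Df_T(Z_\omega|X).
\end{gather*}
The last sum is over the subintervals $\omega$ of the indicated length. These inner sums increase with $q$ and differ by at most $n\ln|\mathcal X|$. So the third term tends to zero exactly when $\sum_{|\omega|=\ell}\Df_T(Z_\omega|X)\simeq0$ for some $\ell\gg k$.

Say that {\em $f$-following is possible} for a source and a target if the least $f$-error for $(\law(X|G),\nu_G)$ tends to zero in the mean.

\begin{lemma}\label{lem:boot}
Fix one of the two classes of targets. If $1$-following is possible for all flat sources, then it is possible for all sources.
\end{lemma}
{\em Proof:} For $f=0$, take $Z\sim T(\cdot|X)$ and $X'$ independent. Assume that $f$-following is possible for all sources. We prove the same for $f+\Delta(1-f)$, where $\Delta=\tau^2/4$. Iterating then gives every $f<1$, and hence $f=1$.

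Cut the interval into pieces $l$ of length $K$, with $k\ll K\ll n$. Mark each piece independently with probability $\Delta$. Let $O_l$ record the mark, the words $X'_l,Z_l$, and for a tree target the edges of $B$, drawn given their labels. Let $G_l=(G,O_1^{l-1})$.

On piece $l$, take the law of $X_l$ given $G_l$, and the law of the target given its own past. Use a follower whose error is within $o(1)$ of the least possible: the $1$-error if the piece is marked, and the $f$-error if not. The concatenation has the correct target law.

A uniformly chosen piece with $G_l$ is a source, and its target is in the same class. So the errors of the unmarked pieces vanish in the mean. By the chain rule and convexity, the error of the concatenation will vanish if those of the marked pieces do. It is therefore enough to prove flatness:
\begin{equation}\label{eq:flat}
\sum_l\Df(X_l|G_l)\simeq0 .
\end{equation}

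The $O_l$ are generated causally from the labels, so the sum in (\ref{eq:causal}) is zero. Take $F_\Lambda$ from Lemma~\ref{lem:extract} with $U=G$, and put
\[
\Theta=\sum_\Lambda\Df(X_\Lambda|\cO_\Lambda),\qquad\varrho=\sum_\Lambda I(F_\Lambda;X_\Lambda|\cO_\Lambda).
\]
By causality, the left side of (\ref{eq:flat}) is at most $\Theta$. By (\ref{eq:gap}) with $U=(\cO_\Lambda,F_\Lambda)$,
\[
\tau\Theta\lesssim\varrho .
\]
The first conclusion of Lemma~\ref{lem:extract} gives $\varrho\simeq\sum_lI(F_\Lambda;O_l|G_l)$, where $\Lambda$ is the segment containing $l$. The mark of piece $l$ is independent of $(A,F_\Lambda,G_l)$, so we can split each term according to it.

If the piece is marked, the term is at most
\[
I(F_\Lambda;X_l|G_l)\le\Df(X_l|F_\Lambda,X_{<l},\cO_\Lambda).
\]
These bounds sum to $\Theta+\varrho$.

If the piece is unmarked, the term equals $I(X_l;O_l|G_l)-I(X_l;O_l|F_\Lambda,G_l)$. Summed over $l$, the first part is $\lesssim E\ln\kappa$. The second part is at least $\sum_\omega I(A_\omega;Z_\omega|a_\omega,F_\Lambda,G_l)$, over subintervals of a length $\ell\gg k$ on which $\Df_T$ is negligible. Apply Proposition~\ref{prop:hide} to these subintervals. The unmarked terms then sum to at most
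\[
(1-\tau)\sum_lI(A_l;F_\Lambda,G_l|a_l)+o(n)=(1-\tau)\sum_lI(A_l;F_\Lambda|a_l,\cO_\Lambda)+o(n)\lesssim(1-\tau)\varrho .
\]

Altogether,
\[
\varrho\lesssim(1-\tau)\varrho+\Delta(\Theta+\varrho)\lesssim(1-\tau/2)\varrho .
\]
Hence $\varrho\simeq0$ and $\Theta\simeq0$, which proves (\ref{eq:flat}). \hfill$\Box$
\vspace{0.1in}

For a flat source and a flat target, Lemma~\ref{lem:couple} with $Z=X'$ is a follower of vanishing $1$-error, because
\[
\Df_T(X'|X)=I(X;X')+D(\nu\|P)-E\ln\kappa .
\]
By Lemma~\ref{lem:boot}, $1$-following is therefore possible for every source and every flat target.

\subsection{Reversing the roles}

\begin{lemma}\label{lem:reverse}
$1$-following is possible for every flat source and every tree target.
\end{lemma}
{\em Proof:} Regard $B$, with labels $X'$, as the source, and $\law(X|G)$ as a flat target. The previous subsection and the bound $|\ln\kappa|\le Ck$ give a coupling for which the first term of the error vanishes with $Z=X'$. That term is symmetric in $X$ and $X'$. It remains to control the third term. Everything below is conditional on $G$.

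By flatness, the law of $X$ given $B$ is within divergence $o(n)$ of $T(\cdot|X')$. So Proposition~\ref{prop:hide} applies to the path $B$, observed through $X$. On subintervals $\omega$ of length $\ell$, with $k\ll\ell\ll n$, it gives
\[
\sum_\omega I(B_\omega;X_\omega|b_\omega)\gtrsim E\ln\kappa\gtrsim I(B;X)=\sum_\omega I(B_\omega;X|b_\omega).
\]
Thus $\sum_\omega I(B_\omega;X|b_\omega,X_\omega)=\epsilon n$ with $\epsilon\to0$. Group the $\omega$ into segments $\Lambda$ of $L$ each, where $L\to\infty$ and $L\epsilon\to0$. By the chain rule,
\begin{align*}
\sum_\omega\Df(X'_\omega|X)&\le\sum_\omega\Df(X'_\omega|b_\Lambda,X_{\le\omega})+L\epsilon n\\
&\lesssim\sum_\omega\Df(X'_\omega|b_\Lambda,X_{<\omega})+\sum_\Lambda I(B_\Lambda;X_\Lambda|b_\Lambda).
\end{align*}
The last sum is at most $I(B;X)\lesssim E\ln\kappa$. Proposition~\ref{prop:hide}, now applied to the segments, therefore shows that the sum before it is $o(n)$. Hence
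\[
\sum_\omega\Df_T(X'_\omega|X)=\sum_\omega\Df(X'_\omega|X)-E\ln\kappa\simeq0,
\]
as required. \hfill$\Box$

\subsection{Putting the pieces together}

By Lemmas \ref{lem:boot} and \ref{lem:reverse}, $1$-following is possible for every source and every tree target.

Let $B$ agree with $A$ on the first half of the regular path's interval, except that its last block there is drawn independently from the same node. That block has entropy $\simeq kR$ with $R>0$, and it has $e^{O(k)}$ possible values. By Fano's inequality, the two paths split with probability bounded away from zero.

On the second half, let $G$ be the node reached by $B$, and continue $B$ with a follower of vanishing $1$-error. With probability tending to one, $X'_j=Z_j$ on all but a vanishing fraction of the blocks. By Lemma~\ref{lem:dist} and Proposition~\ref{prop:extremal}(a), the distance per letter is then at most $\delta+2r+o(1)$, and the joint type is symmetric up to $o(1)$. The block in which the paths split has negligible length. This proves Theorem~\ref{thm:paths}. \hfill$\Box$

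\section{Conclusions}

For the Gaussian channel and for nonnegative definite DMCs, the channel side of the separation theorem of \cite{SM} is now explicit. Whether an unstable process can be tracked is decided by comparing $\eta\ln\lambda$ with a classical exponent evaluated at $\ln\lambda$. That exponent is not always the best one for block codes, but it is the best one for anytime codes.

Three questions remain open. The proof gives no useful bound on how deep in the tree the close paths lie. It does not cover channels whose Bhattacharyya distance is not a squared Euclidean distance. Finally, it decides when finite distortion is possible, but not the smallest distortion. That needs the best tradeoff between the anytime stream and the classical stream of \cite{SM} when they share a channel.

\appendices

\section{Proof of Lemma~\ref{lem:select}}\label{app:select}

Lengthening the blocks does not decrease the right side, by subadditivity of entropy and by (\ref{eq:argmax}) with a product $Q$. By the plateau principle, we may thus assume that $\sum_iH(X_i|U)$ changes by only $o(n)$ as the block length goes from $m$ to some $m'\gg m$.

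Let $Q_i=\law(X_i|U)$, and consider the random vectors
\[
\frac1m\big(-\ln\Pr(A_i|a_i,U),\ -\ln Q_i(X_i),\ \iota_{Q_i}(X_i;\cdot,\cdot)\big),
\]
with one curve for each pattern. Truncate the first two entries at a large constant, which changes their means by $o(1)$. By (F1), the vectors then lie in a compact subset of a Hilbert space, on which $L^2$ convergence of curves implies uniform convergence.

The mean square of their averages over intervals of length $\ell$ decreases with $\ell$. So there are $m\ll k\ll N\ll m'$ such that the average over a $k$-block is within $o(1)$, in mean square, of the average over its $N$-interval. Let $M$ be this last average, rounded to precision $o(1)$ using $o(k)$ nats.

Condition on $U$, on a uniformly chosen $N$-interval, and on $M$. Let $P_j$ be the product of the $Q_i$ in the $j$-th $k$-block. Conditioning on $M$ changes the log-probabilities of a block by $o(k)$ in mean absolute value. So the four requirements for regularity hold in the mean with $(R,h,\cI)=M$. The requirement on divergence uses the entropy plateau. By convexity of the maximum, the mean potential of $M$ is at least the right side of the lemma, up to $o(1)$.

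The potential is bounded. We can therefore fix values of the conditioning variables for which the errors vanish and the potential is at least its mean, up to $o(1)$. Pass to a subsequence on which $M$ converges. Finally, shorten the interval to a run of blocks whose number grows so slowly that their normalized errors sum to $o(1)$. The two pointwise requirements then hold in every block with probability tending to one. Conditioning on this event changes each block entropy and divergence by $o(k)$. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:dist}}\label{app:dist}

Drop the index $j$. The law of $(X,Z)$ is within divergence $o(k)$ of $P(x)T(z|x)$. This remains true after conditioning on any event whose probability is bounded below. So it suffices to prove the claims in the mean, for any such law with $X$ in the support of the regular path.

Draw $\y$ from $w(\cdot|X)w(\cdot|Z)/(\kappa Pw)$. The triple is within $o(k)$ of the reference law, under which $X$ and $Z$ are iid given $\y$. Put $N_t=\bar y_t-\sqrt{\varepsilon_t}\,\phi(X_t)$. For an antisymmetric matrix $\Omega$, define
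\[
\mathcal H_u(z)=\ln\frac{v_s(y|z)}{v_s(y|X)}+\sum_t\Big[\sqrt{\varepsilon_t+u}\,\big\langle\phi(z_t)-\phi(X_t),e^{u\Omega/\varepsilon_t}N_t\big\rangle-\frac{\varepsilon_t+u}2\,d(X_t,z_t)\Big].
\]
Gaussian noise is rotation invariant, so (F3) and regularity give
\[
E\ln\sum_zP(z)e^{\mathcal H_u(z)}\simeq-k\cI(s,u).
\]
By the Gibbs principle, the left side is at least $E\mathcal H_u(Z)-E\,D(\law(Z|X,\y)\|P)$. At $u=0$ the gap is the divergence from the reference posterior, which is $o(k)$. Hence
\[
E[\mathcal H_u(Z)-\mathcal H_0(Z)]\lesssim-k[\cI(s,u)-\cI(s,0)].
\]
The left side equals
\[
u\sum_t\varepsilon_t^{-1/2}E\big\langle\phi(Z_t)-\phi(X_t),(\tfrac12+\Omega)N_t\big\rangle-\tfrac u2Ed(X,Z)+O(u^2k).
\]
By (F3), up to $o(k)$ we may replace $N_t$ by $0$ where it multiplies $\phi(X_t)$, and by $\sqrt{\varepsilon_t}(\phi(Z_t)-\phi(X_t))$ where it multiplies $\phi(Z_t)$. The two words have nearly the same type, so the expression becomes $-\frac u4E\Xi+O(u^2k)+o(k)$, where
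\[
\Xi=d(X,Z)+4\sum_t\langle\phi(Z_t),\Omega\phi(X_t)\rangle .
\]
Let $u\to0$ from each side. Every limit point of $E\Xi/k$ then lies in $[d^+(s),d^-(s)]$.

Taking $\Omega=0$ gives the bounds on distance. Since $\Omega$ can be scaled arbitrarily, the second term of $\Xi$ has mean $o(k)$ for every $\Omega$. The $\phi(x)$ are linearly independent, so the mean joint type is symmetric up to $o(1)$. \hfill$\Box$

\section{Proof of Lemma~\ref{lem:extract}}\label{app:extract}

Consider the entropy of the labels of an interval of length $\ell$, given $U$ and all observations up to its end. Summed over the intervals, this is nonincreasing in $\ell$. Take $m$ and $n'$ from the plateau principle. Below, we condition on $\cO_\Lambda$ and sum over $\Lambda$. By the chain rule,
\begin{equation}\label{eq:plateau}
\sum_iI(X_i;X_{<i}|O_{<i})\le\sum_iI(X_i,O_i;X_{<i}|O_{<i})=\sum_iH(X_i|O_{\le i})-H(X_\Lambda|O_\Lambda)\simeq0 .
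\end{equation}

Let $F_i$ consist of $L$ fresh independent samples from $\law(X_i|X_{<i},O_{<i})$, and let $F_\Lambda=(F_i)_i$. Let $L\to\infty$ so slowly that $L$ times each of (\ref{eq:causal}) and (\ref{eq:plateau}) is still $o(n)$. Subadditivity of entropy gives
\[
I(F_\Lambda;A|O_\Lambda)\le L\sum_iI(X_i;X_{<i}|O_{<i}),\qquad I(F_\Lambda;O_\Lambda|A)\le L\sum_iI(X_i;O_{<i}|X_{<i}).
\]
These are the first two conclusions. The second bound also holds with $X_\Lambda$ in place of $A$, so $I(F_\Lambda;X_\Lambda,O_\Lambda)=O(n)$.

Given $(X_{<i},O_{<i},F_{<i})$, the word $X_i$ and the $L$ samples are iid. Successive samples carry decreasing amounts of information, so
\[
I(X_i;X_{<i},O_{<i}|F_{\le i})\le\frac1L\,I(F_i;X_{<i},O_{<i}|F_{<i}).
\]
The right sides sum to $O(n/L)$. Therefore
\[
\sum_iH(X_i|F_\Lambda)\lesssim\sum_iH(X_i|X_{<i},O_{<i})\le H(X_\Lambda),
\]
which is the third conclusion. If the sum in (\ref{eq:causal}) is zero, the sampling law does not depend on $O_{<i}$. \hfill$\Box$

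\end{document}
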